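\documentclass[10pt]{amsart}

\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\bu{\mathbf{u}}

\begin{document}

\title[A short proof of H\"older regularity for Roth type i.e.m.]
{A short proof of H\"older regularity for the cohomological equation over
Roth type interval exchange maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Marmi and Yoccoz proved that, over an interval exchange map of restricted Roth
type, a piecewise $C^r$ function ($r>1$) with zero boundary is a H\"older
coboundary up to a piecewise constant function. We give a short self-contained
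proof. The solution is the limit of the Birkhoff sums stopped on entering the
Rauzy--Veech intervals, and its regularity comes from one inequality on the jumps
of these sums. The exponent is explicit, and the argument covers all maps of Roth
type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The theorem of Marmi and Yoccoz}

An \emph{interval exchange map} (i.e.m.) $T$ cuts an interval into $d$ pieces and
rearranges them by translations. For $d=2$ it is a circle rotation. In general it
is a return map of a linear flow on a translation surface. The cohomological
equation $\psi\circ T-\psi=\varphi$ is solved by Fourier series for rotations. In
higher genus, Forni \cite{For1} solved its analogue for flows and found that
there are obstructions other than the mean of the datum.

Marmi, Moussa and Yoccoz \cite{MMY1} introduced a diophantine condition on $T$,
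called \emph{Roth type}, under which a piecewise constant correction of the datum
produces a bounded solution. In \cite{MMY2} they showed that the solution is
continuous, and singled out the maps of \emph{restricted Roth type}. Both classes
have full measure, the second one by Forni's theorem \cite{For2}. The purpose of
this note is to give a simple proof of the following result of Marmi and Yoccoz
\cite{MY}. The complete statement is Theorem \ref{main}.

\begin{theorem}
Let $T$ be an i.e.m.\ of restricted Roth type and let $r>1$. There is
$\bar\delta>0$ such that every piecewise $C^r$ function $\varphi$ with zero
boundary can be written
$$\varphi=\chi+\psi\circ T-\psi ,$$
where $\chi$ is constant on each exchanged interval and $\psi$ is H\"older
continuous of exponent $\bar\delta$.
\end{theorem}

The proof in \cite{MY} has four stages.
\begin{enumerate}
\item A correction $\chi$ is found for which the special Birkhoff sums of
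$\varphi-\chi$ decay.
\item A time decomposition of orbits bounds all Birkhoff sums. The
Gottschalk--Hedlund theorem on a Cantor model then gives a solution, and a further
argument shows that it is continuous.
\item The increments of the solution over the Rauzy--Veech intervals are estimated
by means of the dual cocycle and the symplectic structure.
\item A space decomposition of an arbitrary interval into floors of Rokhlin towers
of all levels gives the H\"older estimate.
\end{enumerate}
The theorem has since been extended to a weaker diophantine condition \cite{MUY}
and to linear involutions \cite{LMS}. Forni, Marmi and Matheus \cite{FMM} obtain
continuous solutions in the presence of zero Lyapunov exponents, and remark that
their proof can be adapted to H\"older classes. The results closest to our
Proposition \ref{holder} deduce H\"older regularity from the decay of special
Birkhoff sums. Fr\k{a}czek and Kim \cite[\S6]{FK} do so with the
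Gottschalk--Hedlund theorem and the two decompositions. Ghazouani and Ulcigrai
\cite{GU}, in a nonlinear setting, start from a continuous solution and replace
the space decomposition by approximations along a single orbit.

Here stages (2), (3) and (4) are replaced by one observation. Sum a function along
each orbit until it enters the $k$-th inducing interval. The result is an
approximate solution, smooth on the floors of the $k$-th towers, and \emph{each of
its jumps is at most $2d$ times the size of the $k$-th special Birkhoff sum}
(Lemma \ref{jumps}). When these sums decay, the approximate solutions converge and
the limit is at once seen to be H\"older. The same inequality bounds the inverse
of the Kontsevich--Zorich cocycle, and stage (1) then comes down to a geometric
series and one short lemma, used twice. Symplecticity and the restricted
hypothesis play no part in the construction.

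Several ingredients are borrowed. Summing up to the base of a Rokhlin tower is a
classical device. Following a jump along a half-orbit is how continuity of the
exact solution is proved in \cite[\S3.2]{MMY2}. Our contribution is the
quantitative form of that argument for approximate solutions, and the two uses we
make of it. The passage through the derivative, the construction of $\chi$ by a
series modulo the stable space, and the idea of cutting an estimate at an
intermediate scale come from \cite{MMY1} and \cite[Appendix A]{MMY2}. They are
given here in a shorter form, with full proofs.

\subsection{Summary of the contents}

Section 2 collects the standard facts on the Rauzy--Veech algorithm and the
boundary operator. In Section 3 we recall the Roth type conditions (\S\ref{ssroth})
and state the theorem (\S\ref{ssmain}). The inequality on jumps is proved in
\S\ref{ssjumps} and gives the H\"older estimate in \S\ref{ssholder}. The correction
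is constructed in \S\ref{ssdecay}, and \S\ref{ssend} concludes.

\section{Background on interval exchange maps}

\subsection{Interval exchange maps}

We work on $I=[0,1)$, with subintervals closed on the left and open on the right.
Let $\A$ be an alphabet of $d\ge2$ letters. Take two partitions of $I$ into
\emph{top} intervals $I^t_\alpha$ and \emph{bottom} intervals $I^b_\alpha$, with
$|I^t_\alpha|=|I^b_\alpha|$ for $\alpha\in\A$. The associated i.e.m.\ is the
bijection $T$ of $I$ that translates each $I^t_\alpha$ onto $I^b_\alpha$. The
endpoints of the two partitions are $0=u_0<\dots<u_d=1$ and $0=v_0<\dots<v_d=1$.
The \emph{combinatorial data} are the ranks $\pi_t(\alpha)$, $\pi_b(\alpha)$ of
$I^t_\alpha$, $I^b_\alpha$, counted from the left. As usual they are assumed
irreducible.

A \emph{connection} is a relation $T^m(v_j)=u_i$ with $m\ge0$ and $0<i,j<d$.
Throughout the paper $T$ has no connection. It is then minimal \cite{Kea}, and in
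particular has no periodic point. Call a point \emph{regular} if it is interior to
a top interval.

\begin{lemma}\label{halforbit}
Let $x\in(0,1)$. The points $T^px$ are regular for all $p\ge0$, or for all $p<0$.
\end{lemma}

\begin{proof}
Going forward from $x$, the first point which is not regular is a $u_i$ with
$0<i<d$. Going backward from $x$, the first point whose preimage is not regular is
a $v_j$ with $0<j<d$. If both existed, there would be a connection.
\end{proof}

Let $C^r(\bu)$ be the Banach space of functions on $I$ whose restriction to each
top interval extends as a $C^r$ function to its closure. Derivatives $D\varphi$
are taken on each top interval. Let $\Gamma=\Gamma(T)\simeq\mathbb R^{\A}$ be the
space of functions constant on each top interval, with the supremum norm. Matrices
carry the corresponding operator norm, which is the largest sum of absolute values
in a row.

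\subsection{The Rauzy--Veech algorithm and special Birkhoff sums}

We use the following classical facts \cite{MMY1,Y}. The algorithm defines
intervals $I=I(0)\supset I(1)\supset\cdots$ with left endpoint $0$. The first
return map $T(n)$ of $T$ to $I(n)$ is an i.e.m.\ on the alphabet $\A$, with top
intervals $I_\alpha(n)$. One obtains $I(n+1)$ by cutting $I(n)$ at the rightmost
interior endpoint of the top and bottom partitions of $T(n)$.

Let $m\le n$. The return time to $I(n)$ under $T(m)$ is constant on each
$I_\alpha(n)$. The iterates of the $I_\alpha(n)$ under $T(m)$, taken before this
return, are intervals. They form a partition of $I(m)$, and each lies in a single
$I_\beta(m)$. Let $B_{\alpha\beta}(m,n)$ be the number of those iterates of
$I_\alpha(n)$ that lie in $I_\beta(m)$. The matrices $B(m,n)$ form the
\emph{Kontsevich--Zorich cocycle}. They have determinant $1$, and for fixed $m$ all
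their entries are positive when $n$ is large. The norm $\|B(m,n)\|$ is the largest
return time, and is nondecreasing in $n$.

For a function $f$ on $I(m)$ and $x\in I(n)$, the \emph{special Birkhoff sum}
$S(m,n)f(x)$ is the sum of $f$ along the $T(m)$-orbit of $x$, from time $0$ up to
but excluding the first return to $I(n)$. The operators $S(m,n)$ preserve integrals
and satisfy $S(m,p)=S(n,p)S(m,n)$. They commute with $D$ on piecewise $C^1$
functions. On $\Gamma(T(m))$ the operator $S(m,n)$ is the bijection onto
$\Gamma(T(n))$ with matrix $B(m,n)$.

Set $n_0=0$, and let $n_{k+1}$ be the first time at which all entries of
$Z_k:=B(n_k,n_{k+1})$ are positive. We call $k$ the \emph{level}, and write
$$I^{(k)}=I(n_k),\qquad I^{(k)}_\alpha=I_\alpha(n_k),\qquad S_k=S(0,n_k).$$
Let $h^{(k)}_\alpha$ be the return time of $I^{(k)}_\alpha$ to $I^{(k)}$ under $T$.
The intervals $T^pI^{(k)}_\alpha$, $0\le p<h^{(k)}_\alpha$, are the \emph{floors}
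of level $k$. They partition $I$, and their number $q_k=\sum_\alpha h^{(k)}_\alpha$
satisfies $q_k/d\le\|B(0,n_k)\|\le q_k$.

\begin{lemma}\label{scales}
One has $2q_k\le q_{k+1}\le d\|Z_k\|q_k$ and $|I^{(k+1)}|\le 1/q_k$. Every floor of
level $k$ has length at least $1/q_{k+1}$.
\end{lemma}

\begin{proof}
We have $h^{(k+1)}_\alpha=\sum_\beta(Z_k)_{\alpha\beta}h^{(k)}_\beta$ and
$|I^{(k)}_\beta|=\sum_\alpha(Z_k)_{\alpha\beta}|I^{(k+1)}_\alpha|$. Since the
entries of $Z_k$ are at least $1$, this gives
$q_k\le h^{(k+1)}_\alpha\le\|Z_k\|q_k$ and $|I^{(k)}_\beta|\ge|I^{(k+1)}|$.
Finally, $\sum_\alpha h^{(k+1)}_\alpha|I^{(k+1)}_\alpha|=1$ gives
$1/q_{k+1}\le|I^{(k+1)}|\le1/q_k$.
\end{proof}

For a bounded function $f$ on $I$ we put
$$|f|_k:=\sup|S_kf| .$$
Thus $|f|_0=\sup|f|$, $|f|_k\le q_k|f|_0$ and $|f|_{k+1}\le\|Z_k\|\,|f|_k$. On
$\Gamma$, each $|\cdot|_k$ is a norm.

\subsection{The boundary operator}\label{ssboundary}

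Consider the $2d$ symbols $U_0,\dots,U_d,V_0,\dots,V_d$, where $U_0=V_0$ and
$U_d=V_d$. Define a permutation $\kappa$ of them by
$$\kappa(U_{i-1})=V_{j-1},\quad\kappa(V_j)=U_i\qquad
\text{for } (i,j)=(\pi_t(\alpha),\pi_b(\alpha)),\ \alpha\in\A .$$
The \emph{boundary} $\partial\varphi$ of $\varphi\in C^0(\bu)$ has one component
for each cycle $C$ of $\kappa$:
$$(\partial\varphi)_C=\sum_{U_i\in C}\big(\varphi(u_i-0)-\varphi(u_i+0)\big),$$
where $\varphi$ is taken to vanish outside $I$. We write $C^r_0(\bu)$ and
$\Gamma_\partial$ for the kernels of $\partial$ in $C^r(\bu)$ and in $\Gamma$. The
next two properties are from \cite[\S3.1]{MMY2}.

\begin{lemma}\label{boundary}
If $\varphi\in C^1_0(\bu)$, then $\int_ID\varphi=0$. If $\psi$ is continuous on
$[0,1]$, then $\partial(\psi\circ T-\psi)=0$.
\end{lemma}

\begin{proof}
The components of $\partial\varphi$ add up to $\int_ID\varphi$. For the second
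claim, let $\varphi=\psi\circ T-\psi$, and write $\psi(U_i)=\psi(u_i)$,
$\psi(V_j)=\psi(v_j)$. With $(i,j)$ as above, $-\varphi(u_{i-1}+0)$ and
$\varphi(u_i-0)$ are the values of $\psi(X)-\psi(\kappa X)$ at $X=U_{i-1}$ and
$X=V_j$. Hence $(\partial\varphi)_C=\sum_{X\in C}(\psi(X)-\psi(\kappa X))=0$.
\end{proof}

One more classical fact is needed, only for the last sentence of Theorem
\ref{main} (see \cite{Y} and \cite[Proposition 3.2]{MMY2}). The space
$\Gamma_\partial$ has dimension $2g$, where $g$ is the genus of the suspension of
$T$. It carries a symplectic form that depends only on the combinatorial data, and
$B(0,n)$ maps $\Gamma_\partial(T)$ symplectically onto $\Gamma_\partial(T(n))$.

\section{The cohomological equation}

\subsection{Interval exchange maps of Roth type}\label{ssroth}

Let $\Gamma_0\subset\Gamma$ be the hyperplane of functions of mean zero. The
\emph{stable space} $\Gamma_s$ consists of the $\xi\in\Gamma$ such that
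$\|B(0,n)\xi\|=O(\|B(0,n)\|^{-\sigma})$ for some $\sigma>0$. We fix one $\sigma$
that is valid on all of $\Gamma_s$, and set $\Gamma_s(n)=B(0,n)\Gamma_s$. The
conditions of \cite{MMY1,MMY2,MY} are as follows.

\begin{itemize}
\item[(a)] $\|Z_k\|=O(\|B(0,n_k)\|^\tau)$ for every $\tau>0$.
\item[(b)] $\|B(0,n)|_{\Gamma_0}\|=O(\|B(0,n)\|^{1-\theta})$ for some $\theta>0$.
\item[(c)] For $m\le n$, the restriction of $B(m,n)$ to $\Gamma_s(m)$, and the
inverse of the induced map
$\Gamma(T(m))/\Gamma_s(m)\to\Gamma(T(n))/\Gamma_s(n)$, both have norm
$O(\|B(0,n)\|^\tau)$ for every $\tau>0$.
\item[(d)] $\dim\Gamma_s=g$.
\end{itemize}

\begin{definition}
The map $T$ is of \emph{Roth type} if (a), (b), (c) hold, and of \emph{restricted
Roth type} if (d) holds as well.
\end{definition}

Decreasing $\theta$ and $\sigma$ if necessary, we take $\theta,\sigma\le1$. From
now on $T$ satisfies (a).

We write $X\preceq Y$ when, for every $\tau>0$, there is a constant $C_\tau$ with
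$X\le C_\tau q_k^\tau\,Y$, where $k$ is the highest level occurring in the
inequality. The constant may depend on $T$ and on the given function $f$ or
$\varphi$. It does not depend on the levels, on points $x,y$, or on the vector
$\xi$. By (a) and Lemma \ref{scales},
\begin{equation}\label{A}
\|Z_k\|\preceq1,\qquad q_{k+1}\preceq q_k,\qquad |I^{(k)}|\preceq q_k^{-1},\qquad
|f|_{k+1}\preceq|f|_k .
\end{equation}
Two consequences will be used freely.
\begin{itemize}
\item If $a_k\preceq q_k^{-\delta}$ with $\delta>0$, then
$\sum_{k\ge\ell}a_k\preceq q_\ell^{-\delta}$, because $q_{k+1}\ge2q_k$.
\item For $t\ge1$, the first level $k$ with $q_k\ge t$ satisfies
$q_k\le C_\tau t^{1+\tau}$ for every $\tau>0$.
\end{itemize}

Let $[\xi]_k=\min_{s\in\Gamma_s}|\xi-s|_k$ be the quotient norm on
$\Gamma/\Gamma_s$. For a map of Roth type and $\ell\le k$, the definitions give
\begin{align}
|\xi|_k&\preceq q_k^{1-\theta}|\xi|_0\quad(\xi\in\Gamma_0), &
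|\xi|_k&\preceq q_k^{-\sigma}|\xi|_0\quad(\xi\in\Gamma_s),\label{B}\\
[\xi]_\ell&\preceq[\xi]_k\quad(\xi\in\Gamma), &
|\xi|_k&\preceq|\xi|_\ell\quad(\xi\in\Gamma_s).\label{C}
\end{align}

\subsection{H\"older regularity of the solutions}\label{ssmain}

It is known, and will be seen again below, that $\Gamma_s\subset\Gamma_\partial$.

\begin{theorem}\label{main}
Let $T$ be of Roth type, and let $\Gamma_u$ be a complement of $\Gamma_s$ in
$\Gamma_\partial$. Let $r>1$, and put
$$\rho=\min(r-1,1),\qquad\bar\delta=\rho\theta\sigma/11 .$$
For each $\varphi\in C^r_0(\bu)$ there is a unique pair
$(\chi,\psi)\in\Gamma_u\times C^{\bar\delta}([0,1])$ such that
\begin{equation}\label{cohom}
\varphi=\chi+\psi\circ T-\psi,\qquad\int_0^1\psi=0 .
\end{equation}
The maps $L_0:\varphi\mapsto\psi$ and $L_1:\varphi\mapsto\chi$ are bounded linear
operators from $C^r_0(\bu)$ to $C^{\bar\delta}([0,1])$ and to $\Gamma_u$. If $T$ is
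of restricted Roth type, the pair is unique even in $\Gamma_u\times C^0([0,1])$.
\end{theorem}

The last sentence identifies $L_0$ and $L_1$ with the operators of \cite{MY}. So
Theorem \ref{main} contains the main result of that paper
\cite[Theorem 3.10]{MY}, including the fact that $\bar\delta$ depends only on $r$,
$\theta$ and $\sigma$. We have not tried to optimize the exponent.

\subsection{Entrance sums and their jumps}\label{ssjumps}

For $x\in I$, let $e_k(x)$ be the least $p\ge0$ with $T^px\in I^{(k)}$. The
\emph{entrance sum} of a function $f$ at level $k$ is
$$\Psi_kf(x)=-\sum_{0\le p<e_k(x)}f(T^px).$$
It vanishes on $I^{(k)}$. Let $E_kf$ be equal to $S_kf$ on $I^{(k)}$ and to $0$
elsewhere. Then
\begin{equation}\label{approx}
f=(\Psi_kf)\circ T-\Psi_kf+E_kf .
\end{equation}
Indeed, $e_k(x)=1+e_k(Tx)$ for $x\notin I^{(k)}$, while
$S_kf(x)=f(x)-\Psi_kf(Tx)$ for $x\in I^{(k)}$.

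\begin{lemma}\label{jumps}
For $f\in C^1(\bu)$, every jump of $\Psi_kf$ has size at most $2d\,|f|_k$.
Consequently, for $x,y\in I$,
\begin{equation}\label{key}
|\Psi_kf(x)-\Psi_kf(y)|\le q_k\,|Df|_0\,|x-y|+2d\,(1+q_{k+1}|x-y|)\,|f|_k .
\end{equation}
\end{lemma}

\begin{proof}
On each floor of level $k$, the function $-\Psi_kf$ is a sum of fewer than $q_k$
translates of smooth pieces of $f$. It is therefore Lipschitz there, with constant
$q_k|Df|_0$.

For $x\in(0,1)$, let $J(x)$ and $K(x)$ be the jumps at $x$ of $\Psi_kf$ and of
$E_kf$ (value minus left limit). The function $J$ vanishes except at the finitely
many endpoints of floors. The function $K$ vanishes except at the right endpoints
of the $d$ intervals $I^{(k)}_\alpha$, so $\sum_x|K(x)|\le2d\,|f|_k$.

Near a regular point $x$, the function $f$ is continuous and $T$ is a translation.
Taking jumps in \eqref{approx} gives
$$J(x)-J(Tx)=K(x)\qquad\text{for regular }x .$$
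For any $x\in(0,1)$, sum this identity along the half-orbit provided by Lemma
\ref{halforbit}. Its points are distinct, so $J$ eventually vanishes on it. We get
$$J(x)=\sum_{p\ge0}K(T^px)\qquad\text{or}\qquad J(x)=-\sum_{p<0}K(T^px).$$
In both cases $|J(x)|\le2d\,|f|_k$. By Lemma \ref{scales}, at most
$1+q_{k+1}|x-y|$ endpoints of floors lie between $x$ and $y$, and \eqref{key}
follows.
\end{proof}

\begin{corollary}\label{inverse}
For $\xi\in\Gamma$ one has $|\xi|_0\preceq q_k|\xi|_k$.
\end{corollary}

\begin{proof}
Since $D\xi=0$ and $\Psi_k\xi(0)=0$, inequality \eqref{key} gives
$|\Psi_k\xi|_0\preceq q_k|\xi|_k$. Insert this in \eqref{approx}.
\end{proof}

\subsection{The H\"older estimate}\label{ssholder}

\begin{proposition}\label{holder}
Let $f\in C^1(\bu)$ satisfy $|f|_k\preceq q_k^{-\delta}$ for some $\delta>0$. Then
$f=\psi\circ T-\psi$, where $\psi$ is H\"older continuous on $[0,1]$ of every
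exponent less than $\delta/(1+\delta)$.
\end{proposition}

\begin{proof}
Once an orbit has entered $I^{(k)}$, it needs at most $\|Z_k\|$ returns to
$I^{(k)}$ to reach $I^{(k+1)}$. Hence
$$|\Psi_{k+1}f-\Psi_kf|_0\le\|Z_k\|\,|f|_k\preceq q_k^{-\delta}.$$
So $\Psi_kf$ converges uniformly to a function $\psi$, with
$|\psi-\Psi_kf|_0\preceq q_k^{-\delta}$. Since $|E_kf|_0=|f|_k\to0$, the limit of
\eqref{approx} is $f=\psi\circ T-\psi$. By \eqref{key}, for all $k$ and all
$x\ne y$ in $I$,
$$|\psi(x)-\psi(y)|\preceq q_k^{-\delta}+q_k|x-y| .$$
Take the first level $k$ with $q_k\ge|x-y|^{-1/(1+\delta)}$. This gives
$|\psi(x)-\psi(y)|\le C_\tau|x-y|^{\delta/(1+\delta)-\tau}$ for every $\tau>0$. In
particular $\psi$ extends to $[0,1]$.
\end{proof}

\subsection{Estimates for special Birkhoff sums}\label{ssdecay}

The next lemma says that a function which is well approximated by a slowly growing
subspace of $\Gamma$ inherits part of the gain.

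\begin{lemma}\label{twoscale}
Let $b\le1$ and $\gamma,\varepsilon\in(0,1]$. Let $F\subset\Gamma$ be a subspace on
which $|\xi|_k\preceq q_k^{b-\gamma}|\xi|_0$. Suppose that $f$ is bounded and that
there are $\xi_\ell\in F$ with
$$|f-\xi_\ell|_k\preceq q_k^{b}\,q_\ell^{-\varepsilon}\qquad\text{for all }\ell\le k .$$
Then $|f|_k\preceq q_k^{b-\gamma\varepsilon/3}$.
\end{lemma}

\begin{proof}
We have $|\xi_\ell|_\ell\le|f|_\ell+|f-\xi_\ell|_\ell\preceq q_\ell$, so
$|\xi_\ell|_0\preceq q_\ell^2$ by Corollary \ref{inverse}. For $\ell\le k$,
therefore,
$$|f|_k\le|f-\xi_\ell|_k+|\xi_\ell|_k\preceq
q_k^{b}\big(q_\ell^{-\varepsilon}+q_k^{-\gamma}q_\ell^2\big).$$
Take the first level $\ell$ with $q_\ell\ge q_k^{\gamma/3}$.
\end{proof}

\begin{proposition}\label{decay}
Let $T$ be of Roth type, and let $\varphi\in C^r(\bu)$, $r>1$, satisfy
$\int_ID\varphi=0$. There is $\chi\in\Gamma$ such that
$|\varphi-\chi|_k\preceq q_k^{-\rho\theta\sigma/9}$.
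\end{proposition}

\begin{proof}
Put $\delta=\rho\theta/3$.

\smallskip\noindent\emph{The derivative.}
Let $f_\ell$ be the function equal, on each floor of level $\ell$, to the mean of
$D\varphi$ on that floor. As $D\varphi$ is $\rho$-H\"older on each top interval,
\eqref{A} gives $|D\varphi-f_\ell|_0\preceq q_\ell^{-\rho}$. The function
$S_\ell f_\ell$ is constant on each $I^{(\ell)}_\alpha$ and has integral zero, so it
equals $S_\ell\xi_\ell$ for some $\xi_\ell\in\Gamma_0$. For $k\ge\ell$ we then have
$S_k\xi_\ell=S_kf_\ell$, whence
$$|D\varphi-\xi_\ell|_k=|D\varphi-f_\ell|_k\preceq q_k\,q_\ell^{-\rho}.$$
By \eqref{B}, Lemma \ref{twoscale} applies with $F=\Gamma_0$ and
$(b,\gamma,\varepsilon)=(1,\theta,\rho)$. It gives
$|D\varphi|_k\preceq q_k^{1-\delta}$.

\smallskip\noindent\emph{The correction.}
Let $\chi_k\in\Gamma$ be such that $S_k\chi_k$ and $S_k\varphi$ agree at the left
endpoint of each $I^{(k)}_\alpha$. Since $DS_k\varphi=S_kD\varphi$,
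\begin{equation}\label{pseudo}
|\varphi-\chi_k|_k\le|I^{(k)}|\,|D\varphi|_k\preceq q_k^{-\delta}.
\end{equation}
By \eqref{A} and the triangle inequality,
$|\chi_{k+1}-\chi_k|_{k+1}\preceq q_k^{-\delta}$. So by \eqref{C},
$[\chi_{k+1}-\chi_k]_\ell\preceq q_k^{-\delta}$ for all $\ell\le k$. Summing over
$k\ge\ell$, we see that $\chi_k$ converges modulo $\Gamma_s$ to some
$\chi\in\Gamma$, and that $[\chi_\ell-\chi]_\ell\preceq q_\ell^{-\delta}$.

\smallskip\noindent\emph{The stable part.}
Put $f=\varphi-\chi$. By the last estimate and \eqref{pseudo}, there are
$s_\ell\in\Gamma_s$ with $|f-s_\ell|_\ell\preceq q_\ell^{-\delta}$. As before, it
follows that $|s_{j+1}-s_j|_{j+1}\preceq q_j^{-\delta}$. By \eqref{C}, for
$\ell\le k$,
$$|f-s_\ell|_k\le|f-s_k|_k+\sum_{\ell\le j<k}|s_{j+1}-s_j|_k\preceq q_\ell^{-\delta}.$$
By \eqref{B}, Lemma \ref{twoscale} applies with $F=\Gamma_s$ and
$(b,\gamma,\varepsilon)=(0,\sigma,\delta)$. It gives
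$|f|_k\preceq q_k^{-\sigma\delta/3}$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ssend}

\emph{Existence.}
The number $\delta=\rho\theta\sigma/9$ satisfies $\delta\le\sigma$ and
$\delta/(1+\delta)\ge\rho\theta\sigma/10>\bar\delta$. By \eqref{B} and Proposition
\ref{holder}, each element of $\Gamma_s$ is the coboundary of a $C^{\bar\delta}$
function. In particular $\Gamma_s\subset\Gamma_\partial$, by Lemma \ref{boundary}.

Let $\varphi\in C^r_0(\bu)$, so that $\int_ID\varphi=0$. By Propositions
\ref{decay} and \ref{holder}, $\varphi=\chi+\psi\circ T-\psi$ with $\chi\in\Gamma$
and $\psi\in C^{\bar\delta}([0,1])$. Lemma \ref{boundary} gives
$\chi\in\Gamma_\partial=\Gamma_u\oplus\Gamma_s$. Absorbing the stable component of
$\chi$ into the coboundary, and subtracting from $\psi$ its mean, we obtain
\eqref{cohom}.

\smallskip\noindent\emph{Uniqueness.}
Let $(\chi,\psi)\in\Gamma_u\times C^0([0,1])$ solve \eqref{cohom} for $\varphi=0$.
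Then $S(0,n)\chi=\psi-\psi\circ T(n)$, so $\|B(0,n)\chi\|$ is at most the
oscillation of $\psi$ on $I(n)$. We claim that $\chi\in\Gamma_s$ in both cases of
the theorem.

Suppose that $\psi\in C^{\bar\delta}$. For $n_k\le n<n_{k+1}$ the oscillation is
$O(|I^{(k)}|^{\bar\delta})$, hence $O(q_{k+1}^{-\bar\delta/2})$ by \eqref{A}. Since
$\|B(0,n)\|\le q_{k+1}$, the claim follows.

Suppose instead that (d) holds. Then $\chi$ lies in the space $W$ of vectors of
$\Gamma_\partial$ whose images under $B(0,n)$ tend to $0$. This space is isotropic,
because the cocycle is symplectic and only finitely many forms occur
(\S\ref{ssboundary}). So $\dim W\le g$. As $W\supset\Gamma_s$, condition (d) gives
$W=\Gamma_s$, and the claim follows again.

Thus $\chi\in\Gamma_u\cap\Gamma_s=\{0\}$. Then $\psi$ is continuous and invariant.
It is constant by minimality, hence zero.

\smallskip\noindent\emph{Boundedness.}
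By uniqueness, $\varphi\mapsto(\chi,\psi)$ is a linear map between the Banach
spaces $C^r_0(\bu)$ and $\Gamma_u\times C^{\bar\delta}([0,1])$. Its graph is defined
by the equations \eqref{cohom}, so it is closed. The closed graph theorem completes
the proof. \qed

\begin{remark}
The statement in higher differentiability in \cite[\S3.11]{MY} is deduced there
from the theorem just proved, and that deduction is unchanged. The estimate of
\cite[\S3.5]{MY} for data of class $C^1$ is a separate result, which is neither
used nor reproved here.
\end{remark}

\end{document}
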